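\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\preccurlyeq_A}
\newcommand{\mt}{\trianglelefteq}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact Comparison Theorems for\\ Stochastic Chemical Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
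Campos, Bruno, Fu, Del Vecchio and Williams gave sufficient conditions under which the sample paths of a Stochastic Chemical Reaction Network (SCRN) depend monotonically on its parameters and initial state. For mass-action kinetics we give conditions that are necessary and sufficient, and we find the largest reaction order for which they can be checked in finitely many steps. At given rate constants, monotone dependence is decidable for all networks of order at most three, even on infinite state spaces, and is undecidable for one fixed network of order four. For bimolecular networks without repeated reactants, it amounts to an explicit finite list of transportation problems. Monotone dependence at all rate constants has a finite stoichiometric characterization in every order. If no reaction lowers a species count by more than one, this property is equivalent to monotonicity of the deterministic rate equations and can be tested in polynomial time. The best preorder obtainable from a list of observables can then be found in polynomial time as well. Explosion is allowed throughout.

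\section{Introduction}

\subsection{Overview}

Consider two SCRNs $X$ and $\breve X$ with the same reactions and different rate constants, and write $x\pa y$ when $A(y-x)\geq 0$ for a given matrix $A$. The main theorem of Campos et al.\ \cite[Theorem 3.1]{Campos} gives a coupling with $X(t)\pa\breve X(t)$ for all $t$, provided that certain inequalities between the rates of equal jumps hold at every ordered pair of states. These inequalities are not necessary, and there are usually infinitely many of them. One would like a criterion that is both exact and finite. We settle when such a criterion exists for the monotone dependence of a mass-action network on its rate constants, with $A$ an integer matrix.

\begin{enumerate}
\item \emph{Given rate constants} (Theorem \ref{thm:main}). An exact finite test exists for networks of order at most three. None exists in order four.
\item \emph{All rate constants} (Theorems \ref{thm:all} and \ref{thm:ode}). An exact finite test exists in every order. For networks that remove at most one molecule of each species per reaction, stochastic and deterministic comparison are equivalent.
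\item \emph{Choice of the preorder} (Corollary \ref{cor:best}). Every finite list of candidate rows for $A$ has a largest sublist that works for all rate constants. For the networks just mentioned it is found in polynomial time.
\end{enumerate}
We also treat the comparison of two unrelated vectors of rate constants (Theorem \ref{thm:pair}). That problem is decidable in order two and undecidable in order four. In order three we do not settle it, but prove it equivalent to deciding a single cubic inequality over the non-negative integers.

Section \ref{sec:scrn} fixes the model, Section \ref{sec:main} states the results, Section \ref{sec:ex} gives examples, and Section \ref{sec:proofs} contains the proofs.

\subsection{Related work}

The closest work is that of Cappelletti et al.\ \cite{CCS}. They extend \cite[Theorem 3.1]{Campos} to explosive chains and to more general relations. They also give finitely many linear conditions, with an algorithm, that imply its hypotheses for mass-action or monotone kinetics. Their conditions are sufficient ones, and their coupling lets the two chains move simultaneously only by the same vector. Example \ref{ex:gene} gives an order that is preserved although neither \cite{Campos} nor \cite{CCS} applies to it.

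For general countable Markov chains, exact conditions on the generators are known from Massey \cite{Massey}, L\'opez et al.\ \cite{LMS}, L\'opez \& Sanz \cite{LS} and Leskel\"a \cite{Leskela}. See Gouet et al.\ \cite{GLS} for their formulation through network flows and for particle systems. Our Lemmas \ref{lem:hall} and \ref{lem:rates} are a version of this known criterion. It has to be verified at every ordered pair of states, and our contribution is to determine when and how that infinite verification can be made finite.

Monotonicity of deterministic reaction networks has been studied by Angeli et al.\ \cite{ADS}, Banaji \cite{Banaji} and Duvall \cite{Duvall}. The last two characterize invariant cones one reaction at a time, and the deterministic part of our proof of Theorem \ref{thm:ode} follows that idea. Relating the stochastic theory to deterministic models and to graph conditions was proposed in \cite[Section 6]{Campos}; Theorem \ref{thm:ode} and Example \ref{ex:graph} do this.

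We also use sign-compatible decompositions of lattice vectors, as in Graver \cite{Graver}, and the negative solution of Hilbert's tenth problem \cite{Mat}. The quadratic case of Lemma \ref{lem:cubic} is known; see Del Pia et al.\ \cite{DDM}.

\subsection{Notation and Terminology}

We write $\Z_+$ and $\R_+$ for the non-negative integers and reals, and $e_i$ for the coordinate vectors. Vector inequalities and the positive and negative parts $z^+,z^-$ are taken entrywise. We set $|z|=\sum_i|z_i|$ and $\sgn(0)=0$. For $\alpha\in\Z_+^d$, let $x^\alpha=\prod_i x_i^{\alpha_i}$ and $(x)_\alpha=\prod_i x_i(x_i-1)\cdots(x_i-\alpha_i+1)$. Forward differences are denoted by $\Delta_if(x)=f(x+e_i)-f(x)$. Inputs to algorithms are rational.

\section{Stochastic Chemical Reaction Networks (SCRNs)}\label{sec:scrn}

A network has species $\mathrm S_1,\dots,\mathrm S_d$ and reactions $\alpha_j\to\alpha_j+v_j$ for $1\leq j\leq n$, where $\alpha_j,\alpha_j+v_j\in\Z_+^d$ and $v_j\neq0$. Different reactions may share a vector $v_j$. We put $v_0=0$. Species $\mathrm S_i$ is a \textbf{reactant} of reaction $j$ if $\alpha_{ji}>0$, and the \textbf{order} of the network is $\max_j|\alpha_j|$.

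The state space is
\[
\X=\{x\in\Z_+^d \mid Cx=c\},
\]
where $C$ and $c$ have integer entries and $Cv_j=0$ for all $j$. This covers a single stoichiometric compatibility class, and also $\X=\Z_+^d$, for which we take $C=0$. Reactions that cannot fire anywhere in $\X$ are discarded.

Let $\Lambda=(\Lambda_1,\dots,\Lambda_n)$ be non-negative functions on $\X$ with $\Lambda_j(x)=0$ when $x+v_j\notin\X$. The associated SCRN is the minimal Markov chain $X$ with generator
\[
Qf(x)=\sum_{j=1}^n\Lambda_j(x)\big(f(x+v_j)-f(x)\big).
\]
Its explosion time is $\tau$. Unless stated otherwise we use \textbf{mass-action kinetics}, $\Lambda_j(x)=\kappa_j(x)_{\alpha_j}$ with $\kappa_j>0$. More generally, $\Lambda$ is a \textbf{monotone kinetics} if each $\Lambda_j$ is a non-decreasing function of the counts of the reactants of $j$ alone. Objects belonging to a second chain carry a breve.

\section{Main Results}\label{sec:main}

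\subsection{Preorders and Matchings}

Fix $A\in\Z^{m\times d}$ and let $K_A=\{z\in\R^d\mid Az\geq0\}$, so that $x\pa y$ means $y-x\in K_A$. A set $\Gamma\subseteq\R^d$ is \textbf{increasing} if $\Gamma+K_A\subseteq\Gamma$. To treat all compatibility classes at once, take $\X=\Z_+^d$ and include the conservation laws, with both signs, among the rows of $A$.

\begin{definition}
Two kinetics $(\Lambda,\breve\Lambda)$, or two vectors of rate constants $(\kappa,\breve\kappa)$, are \textbf{comparable} if for all $x\pa y$ in $\X$ there is a coupling with $X(0)=x$, $\breve X(0)=y$ and
\[
\mathbb P\big[X(t)\pa\breve X(t)\text{ for all }t<\tau\wedge\breve\tau\big]=1.
\]
\end{definition}

For non-explosive chains this is the conclusion of \cite[Theorem 3.1]{Campos}. Now fix sets $J_+,J_-\subseteq\{1,\dots,n\}$ of reactions that may be sped up and slowed down, respectively.

\begin{definition}
A vector $\breve\kappa$ is an \textbf{admissible change} of $\kappa$ if $\breve\kappa_j>\kappa_j$ only for $j\in J_+$, and $\breve\kappa_j<\kappa_j$ only for $j\in J_-$. The network has \textbf{monotone dependence at $\kappa$} if $(\kappa,\breve\kappa)$ is comparable for every admissible change $\breve\kappa$.
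\end{definition}

When $J_+=J_-=\emptyset$, this is monotone dependence on the initial state. Our criteria use two finite objects.

\begin{definition}
Let $M=\{z\in\Z^d\setminus\{0\}\mid Az\geq0,\ Cz=0\}$. A vector $h\in M$ is \textbf{elementary} if it is not a sum $z+z'$ with $z,z'\in M$ and $z_iz_i'\geq0$ for all $i$. The set of elementary vectors is $\HH$.
\end{definition}

The set $\HH$ is the union, over the closed orthants $O$, of the Hilbert bases of the pointed rational cones $K_A\cap\ker C\cap O$. Hence it is finite and computable, and each $z\in M$ is a sum of elementary vectors from a single orthant \cite[Section 16.4]{Schrijver}. For the componentwise order on $\Z_+^d$, we have $\HH=\{e_1,\dots,e_d\}$.

\begin{definition}
For $z\in K_A$ and $\lambda,\mu\in\R_+^n$, write $\lambda\mt_z\mu$ if there are numbers $\pi_{jk}\geq0$, $0\leq j,k\leq n$, with
\begin{equation}\label{eq:match}
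\sum_{k=0}^n\pi_{jk}=\lambda_j\ \ (j\geq1),\qquad
\sum_{j=0}^n\pi_{jk}=\mu_k\ \ (k\geq1),\qquad
\pi_{jk}=0\ \text{ if }z+v_k-v_j\notin K_A.
\end{equation}
\end{definition}

This is a transportation problem. The number $\pi_{jk}$ is the rate at which reaction $j$ in the lower chain is paired with reaction $k$ in the upper chain. The index $0$ means that the chain in question stays put.

\subsection{Stochastic Comparison Theorems}

Our main result is the following.

\begin{theorem}\label{thm:main}
A mass-action network has monotone dependence at $\kappa$ if and only if
\begin{equation}\label{eq:sign}
Av_j\geq0\ \text{ for }j\in J_+,\qquad Av_j\leq0\ \text{ for }j\in J_-,
\end{equation}
and
\begin{equation}\label{eq:elem}
\Lambda(x)\mt_h\Lambda(x+h)\qquad\text{whenever }h\in\HH\text{ and }x,x+h\in\X.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] Suppose that $\X=\Z_+^d$, that the order is at most two, and that no $\alpha_j$ is of the form $2e_i$. Then \eqref{eq:elem} is equivalent to the $(d+1)|\HH|$ conditions
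\begin{equation}\label{eq:bimol}
\Lambda(h^-)\mt_h\Lambda(h^+),\qquad
\Delta_i\Lambda(h^-)\mt_h\Delta_i\Lambda(h^+),\qquad h\in\HH,\ 1\leq i\leq d.
\end{equation}
\item[(ii)] There is an algorithm that, given a network of order at most three together with $C,c,A,J_+,J_-$ and $\kappa$, decides whether there is monotone dependence at $\kappa$.
\item[(iii)] There are a fixed network of order four on $\X=\Z_+^d$, non-explosive for all rate constants, and a fixed matrix $A$, such that no algorithm decides at which positive integer vectors $\kappa$ there is monotone dependence. Here $J_-=\emptyset$ and $J_+$ is arbitrary.
\end{enumerate}
\end{theorem}

The proof is in Sections \ref{sec:pf1}--\ref{sec:pf3}. Condition \eqref{eq:elem} says that finitely many polynomials are non-negative on sets of lattice points. The key observation is that in a network of order $s$, their terms of degree $s$ have non-negative coefficients. This is enough to decide the question for $s\leq 3$. For $s=4$ we show that every polynomial with this sign property is realized by a network.

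The sign property is lost when two unrelated vectors of rate constants are compared.

\begin{theorem}\label{thm:pair}
Consider the problem of deciding, from a network and $C,c,A,\kappa,\breve\kappa$, whether $(\kappa,\breve\kappa)$ is comparable. It is decidable for networks of order at most two and undecidable for networks of order four. For networks of order at most three, it is Turing equivalent to deciding, given $k$ and an integer polynomial of degree at most three in $k$ variables, whether the polynomial is non-negative on $\Z_+^k$.
\end{theorem}

\begin{remark}
The proofs of \cite[Theorems 3.4 and 3.5]{Campos} use the comparison hypotheses only through the ordered coupling. For non-explosive chains, their inequalities for first passage times therefore hold under the conditions of Theorem \ref{thm:main} and of the theorems below. So do their inequalities for stationary distributions when the chains are irreducible and positive recurrent.
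\end{remark}

\subsection{Monotonicity at All Rate Constants}

Rate constants are often unknown, and one then wants a conclusion that holds for all of them. In this subsection $\X=\Z_+^d$ and the order of the network is arbitrary.

\begin{theorem}\label{thm:all}
The following are equivalent.
\begin{enumerate}
\item[(a)] The network has monotone dependence at every $\kappa$.
\item[(b)] Condition \eqref{eq:sign} holds, and for each reaction $j$ and each of its reactants $\mathrm S_i$,
\begin{equation}\label{eq:step}
z+\sgn(z_i)v_j\in K_A
\end{equation}
for all $z\in\HH$ (equivalently, for all $z\in K_A\cap\Z^d$).
\item[(c)] Any two monotone kinetics with $\breve\Lambda_j\leq\Lambda_j$ for $j\notin J_+$ and $\breve\Lambda_j\geq\Lambda_j$ for $j\notin J_-$ are comparable.
\end{enumerate}
\end{theorem}

The coupling that proves (c) pairs each reaction only with itself. So pairing equal jumps, as in \cite[Theorem 3.1]{Campos}, loses nothing in this regime. The next result connects it with the rate equations
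\begin{equation}\label{eq:ode}
\dot x=\sum_j\kappa_jx^{\alpha_j}v_j,\qquad \dot y=\sum_j\breve\kappa_jy^{\alpha_j}v_j.
\end{equation}

\begin{theorem}\label{thm:ode}
Suppose that all entries of all $v_j$ are at least $-1$. Then (a)--(c) are equivalent to each of the following.
\begin{enumerate}
\item[(d)] Condition \eqref{eq:sign} holds, and $z+z_iv_j\in K_A$ for all $z\in K_A$, all reactions $j$ and all reactants $\mathrm S_i$ of $j$.
\item[(e)] For every $\kappa$ and every admissible change $\breve\kappa$, solutions of \eqref{eq:ode} in $\R_+^d$ with $x(0)\pa y(0)$ satisfy $x(t)\pa y(t)$ as long as both exist.
\end{enumerate}
Without the assumption on the $v_j$, (a) still implies (e), but the converse can fail.
\end{theorem}

Condition (d) asks that at most $mnd$ linear forms be non-negative on $K_A$. It can thus be checked in polynomial time by linear programming, without computing $\HH$. It also tells us how to choose $A$.

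\begin{corollary}\label{cor:best}
Let $\mathcal A$ be a finite set of integer row vectors. Call a subset good if (a) holds for the matrix with those rows, the empty subset being good. There is a good subset that contains all the others. If all entries of all $v_j$ are at least $-1$, it can be computed in polynomial time.
\end{corollary}

\begin{proof}
Condition (b), in the form that refers to all $z\in K_A\cap\Z^d$, is preserved under intersection of cones. So a union of good subsets is good.

For the algorithm, start with all of $\mathcal A$, and let $K$ be the cone defined by the current rows. Delete a row $a$ if it violates \eqref{eq:sign}, or if $\inn{a,z+z_iv_j}<0$ for some $z\in K$, some $j$ and some reactant $\mathrm S_i$ of $j$. Repeat until no row can be deleted. This takes at most $|\mathcal A|$ deletions, and the remaining set is good by (d). While the current set contains a good subset, $K$ is contained in the cone of that subset, so by (d) none of its rows is deleted.
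\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:gene}
\textbf{A self-regulating gene with bursts.}
A gene is free ($\mathrm G_0$) or bound ($\mathrm G_1$) to its own product $\mathrm P$, which it makes in bursts of size $1\leq k\leq N$:
\begin{gather*}
\mathrm G_0+\mathrm P\xrightarrow{\kappa_{\rm on}}\mathrm G_1,\qquad
\mathrm G_1\xrightarrow{\kappa_{\rm off}}\mathrm G_0+\mathrm P,\qquad
\mathrm P\xrightarrow{\gamma}\emptyset,\\
\mathrm G_0\xrightarrow{\rho_k}\mathrm G_0+k\mathrm P,\qquad
\mathrm G_1\xrightarrow{\sigma_k}\mathrm G_1+k\mathrm P.
\end{gather*}
Let $\X=\Z_+^3$ and $K_A=\{z\mid z_{\mathrm G_1}=-z_{\mathrm G_0}\geq0,\ z_{\mathrm P}\geq0\}$. Condition \eqref{eq:sign} lets us raise the burst rates and lower $\gamma$. Here $\HH=\{e_{\mathrm P},g\}$ with $g=e_{\mathrm G_1}-e_{\mathrm G_0}$.

\textbf{Verification of \eqref{eq:bimol}.} For $h=e_{\mathrm P}$, pair equal reactions. What remains is a degradation or a binding in the upper chain. These turn $h$ into $0$ or $g$, so they may occur alone. For $h=g$, the conditions on the differences leave only a binding in the lower chain, which turns $h$ into $e_{\mathrm P}$. The last condition is $\Lambda(e_{\mathrm G_0})\mt_g\Lambda(e_{\mathrm G_1})$. In it, every reaction of the upper chain may occur alone. A burst of size $k$ in the lower chain must be paired with a burst of size at least $k$ or, if $k=1$, with unbinding. Hence monotone dependence holds exactly when
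\[
\sum_{k\geq1}\rho_k\leq\kappa_{\rm off}+\sum_{k\geq1}\sigma_k
\qquad\text{and}\qquad
\sum_{k\geq \ell}\rho_k\leq\sum_{k\geq \ell}\sigma_k\quad(2\leq \ell\leq N).
\]
This region includes some genes that repress themselves. For the same order, \cite[Theorem 3.1]{Campos} and its extension in \cite{CCS} require $\rho_k\leq\sigma_k$ for every $k$. Theorems 3.2, 3.3 and S.2 of \cite{Campos} require $Av_j\in\{-1,0,1\}^m$, which fails for $N\geq2$.
\end{example}

\begin{example}\label{ex:pair}
\textbf{Degradation in pairs.}
Take $\mathrm S\xrightarrow{\kappa_1}\emptyset$ and $2\mathrm S\xrightarrow{\kappa_2}\emptyset$, with $A=[1]$ and $J_\pm=\emptyset$. Then $\HH=\{1\}$. At the states $(x,x+1)$, the only jump that cannot occur alone is the double degradation in the upper chain, and it can be paired with either jump of the lower chain. So \eqref{eq:elem} reads
\[
\kappa_2(x+1)x\leq\kappa_1x+\kappa_2x(x-1)\qquad\text{for all }x\in\Z_+,
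\]
that is, $\kappa_1\geq2\kappa_2$. Thus (a) fails, while (e) holds because solutions of a scalar equation do not cross. That double degradation can reverse the order was observed in \cite[Section 3]{CCS}.
\end{example}

\begin{example}\label{ex:graph}
\textbf{A graph condition.}
Let all entries of all $v_j$ be at least $-1$. Suppose there are signs $s_j\in\{-1,1\}$ such that
\[
s_js_kv_{ki}\geq0\qquad\text{whenever }\mathrm S_i\text{ is a reactant of }j\text{ and }v_k\neq\pm v_j.
\]
This says that the signed graph recording how reactions affect each other's reactants has no negative undirected cycle, as in the positive loop property of Angeli et al.\ \cite{ADS}. Let $K_A$ be the cone generated by the vectors $s_kv_k$, and let $J_\pm=\{j\mid s_j=\pm1\}$. For a generator $z=s_kv_k$, the vector $z+z_iv_j$ equals $(1+v_{ji})z$ if $v_k=\pm v_j$, and equals $z+(s_js_kv_{ki})s_jv_j$ in general. So (d) holds, and pathwise comparison follows for all monotone kinetics. For Michaelis--Menten kinetics this gives the order of \cite[Example 4.1]{Campos}.
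\end{example}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{The criterion on the generators}

We first record the known criterion \cite{Massey,LMS,LS,Leskela} in the form that we need, with explosion allowed as in \cite{CCS}. For $z\in K_A$, a \textbf{test set} for $z$ is an increasing set $\Gamma$ with $\one_\Gamma(0)=\one_\Gamma(z)$. Put
\[
D_{z,\Gamma}(\lambda,\mu)=\sum_{j=1}^n\mu_j\big(\one_\Gamma(z+v_j)-\one_\Gamma(z)\big)-\sum_{j=1}^n\lambda_j\big(\one_\Gamma(v_j)-\one_\Gamma(0)\big).
\]
If $z=y-x$ and $f=\one_{x+\Gamma}$, then
\begin{equation}\label{eq:DQ}
D_{z,\Gamma}\big(\Lambda(x),\breve\Lambda(y)\big)=\breve Qf(y)-Qf(x).
\end{equation}
Let $\TT$ be the finite family of sets $\Gamma_I=\bigcup_{j\in I}(v_j+K_A)$, for $I\subseteq\{0,\dots,n\}$.

\begin{lemma}\label{lem:hall}
If $\lambda\mt_z\mu$, then $D_{z,\Gamma}(\lambda,\mu)\geq0$ for all test sets $\Gamma$ for $z$. Conversely, if this inequality holds for all test sets in $\TT$, then $\lambda\mt_z\mu$.
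\end{lemma}

\begin{proof}
Given \eqref{eq:match}, we have $D_{z,\Gamma}=\sum_{j,k}\pi_{jk}(\one_\Gamma(z+v_k)-\one_\Gamma(v_j))\geq0$.

For the converse, set $\lambda_0=\sum_{k\geq1}\mu_k$ and $\mu_0=\sum_{j\geq1}\lambda_j$, so that the extended vectors have equal totals. By the supply--demand theorem \cite{Gale}, there is an array with these marginals and the support required in \eqref{eq:match} if $\sum_{j\in I}\lambda_j\leq\sum_{k\geq0}\mu_k\one_{\Gamma_I}(z+v_k)$ for every $I$. So it suffices to show, for $\Gamma\in\TT$, that
\[
\sum_{j\geq0}\lambda_j\one_\Gamma(v_j)\leq\sum_{k\geq0}\mu_k\one_\Gamma(z+v_k).
\]
For a test set this is $D_{z,\Gamma}\geq0$. Otherwise $0\notin\Gamma$ and $z\in\Gamma$, so the left side is at most $\mu_0$ and the right side is at least $\mu_0$.
\end{proof}

\begin{lemma}\label{lem:rates}
Two kinetics are comparable if and only if $\Lambda(x)\mt_{y-x}\breve\Lambda(y)$ for all $x\pa y$ in $\X$.
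\end{lemma}

\begin{proof}
Take an ordered coupling from $(x,y)$, a test set $\Gamma$ for $y-x$, and $f=\one_{x+\Gamma}$. Each state has finitely many neighbours, so each chain makes two or more jumps by time $t$ with probability $O(t^2)$. In particular $\mathbb P[\tau\wedge\breve\tau\leq t]=O(t^2)$. As $f$ is increasing and $f(x)=f(y)$,
\[
0\leq\mathbb E\big[f(\breve X(t))-f(X(t));\,t<\tau\wedge\breve\tau\big]=t\big(\breve Qf(y)-Qf(x)\big)+O(t^2).
\]
Now apply \eqref{eq:DQ} and Lemma \ref{lem:hall}.

Conversely, choose a solution $\pi(x,y)$ of \eqref{eq:match} at each ordered pair. Let $Z$ be the minimal chain that jumps by $(v_j,v_k)$ at rate $\pi_{jk}(x,y)$, for $(j,k)\neq(0,0)$. It remains among the ordered pairs in $\X^2$ until its explosion time $\zeta$. If $\zeta<\infty$, at least one coordinate has jumped infinitely often. If the other has not, continue it after $\zeta$ from its last state, using its own rates and fresh randomness. Call the resulting processes $X$ and $\breve X$; then $\tau\wedge\breve\tau=\zeta$.

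By \eqref{eq:match}, the jumps of $X$ by a vector $v$ have stochastic intensity $\sum_{j:v_j=v}\Lambda_j(X(t-))$ for $t<\tau$. These intensities depend only on the past of $X$, and hence determine its law up to explosion \cite{Jacod}. So $X$ is the minimal chain with generator $Q$. The same argument applies to $\breve X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the equivalence and part (i)}\label{sec:pf1}

Assume monotone dependence at $\kappa$. Lemma \ref{lem:rates} with $\breve\kappa=\kappa$ gives \eqref{eq:elem}. Next, change only $\kappa_j$, and choose $x\in\X$ with $(x)_{\alpha_j}>0$. Every increasing set is a test set for $z=0$, so
\[
(\breve\kappa_j-\kappa_j)(x)_{\alpha_j}\big(\one_\Gamma(v_j)-\one_\Gamma(0)\big)\geq0.
\]
For $j\in J_+$, raise $\kappa_j$ and take $\Gamma=K_A$ to obtain $v_j\in K_A$. For $j\in J_-$, lower $\kappa_j$ and take $\Gamma=v_j+K_A$ to obtain $-v_j\in K_A$. This proves \eqref{eq:sign}.

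Now assume \eqref{eq:sign} and \eqref{eq:elem}. Let $x\pa y$ in $\X$, let $\Gamma$ be a test set for $y-x$, and let $f=\one_{x+\Gamma}$. Write $y-x=h^1+\dots+h^\ell$ with elementary vectors from one orthant, and put $x^r=x+h^1+\dots+h^r$. Each coordinate of $x^r$ lies between those of $x$ and $y$, and $Cx^r=c$, so $x^r\in\X$. Since $f$ is increasing and $f(x)=f(y)$, it is constant along this sequence. Hence $x+\Gamma-x^{r-1}$ is a test set for $h^r$, and \eqref{eq:elem} gives $Qf(x^{r-1})\leq Qf(x^r)$. Therefore $Qf(x)\leq Qf(y)$. For an admissible change $\breve\kappa$, each term of
\[
\breve Qf(y)-Qf(y)=\sum_j(\breve\kappa_j-\kappa_j)(y)_{\alpha_j}\big(f(y+v_j)-f(y)\big)
\]
is non-negative by \eqref{eq:sign}. So $Qf(x)\leq\breve Qf(y)$, and Lemmas \ref{lem:hall} and \ref{lem:rates} show that $(\kappa,\breve\kappa)$ is comparable. This proves the equivalence.

The pairs $(x,x+h)$ in \eqref{eq:elem} are exactly the pairs $(w+h^-,w+h^+)$ with $w$ in
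\[
W_h=\{w\in\Z_+^d\mid C(w+h^-)=c\}.
\]
By Lemma \ref{lem:hall}, condition \eqref{eq:elem} says that the polynomial
\[
P_{h,\Gamma}(w)=D_{h,\Gamma}\big(\Lambda(w+h^-),\Lambda(w+h^+)\big)
\]
is non-negative on $W_h$, for each $h\in\HH$ and each test set $\Gamma\in\TT$ for $h$. If the order is at most $s$, then $P_{h,\Gamma}$ has degree at most $s$. Since $\one_\Gamma(0)=\one_\Gamma(h)$, its homogeneous part of degree $s$ is
\begin{equation}\label{eq:top}
\sum_{j:\,|\alpha_j|=s}\kappa_j\big(\one_\Gamma(h+v_j)-\one_\Gamma(v_j)\big)w^{\alpha_j}.
\end{equation}
All coefficients in \eqref{eq:top} are non-negative, because $\Gamma$ is increasing and $h\in K_A$.

Under the hypotheses of (i), each $P=P_{h,\Gamma}$ therefore has the form
\[
P(w)=P(0)+\sum_i\Delta_iP(0)\,w_i+\sum_{i<l}q_{il}w_iw_l,\qquad q_{il}\geq0.
\]
It is non-negative on $\Z_+^d$ if $P(0)\geq0$ and all $\Delta_iP(0)\geq0$. Evaluation along the coordinate axes shows that these conditions are also necessary. By linearity, $\Delta_iP(0)=D_{h,\Gamma}(\Delta_i\Lambda(h^-),\Delta_i\Lambda(h^+))$, and $\Delta_i\Lambda\geq0$ on $\Z_+^d$. Lemma \ref{lem:hall} now gives (i). \qed

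\subsection{Proof of Theorem \ref{thm:main}(ii)}

\begin{lemma}\label{lem:cubic}
There is an algorithm that decides whether $f\geq0$ on $\Z_+^k$, given a rational polynomial $f$ of degree at most three in $k$ variables whose terms of degree three have non-negative coefficients.
\end{lemma}

\begin{proof}
This class contains all polynomials of degree at most two and is closed under fixing the value of a variable. We use recursion on $k+\deg f$, the case of constant $f$ being trivial.

Let $f_2$ and $f_3$ be the homogeneous parts of degrees two and three. Put
\[
g=\sum_i\partial_if_3,\qquad \Sigma=\{r\in\R_+^k\mid |r|=1\},\qquad Z=\{r\in\Sigma\mid g(r)=0\}.
\]
Each $\partial_if_3$ has non-negative coefficients. Hence $Z$ is a union of faces of $\Sigma$, and $\nabla f_3$ vanishes on $Z$. By Euler's identity, so does $f_3$. Expanding $f$, we get
\begin{equation}\label{eq:line}
f(w+tr)=f(w)+t\inn{\nabla f(w),r}+t^2f_2(r)\qquad\text{if }r\geq0\text{ and }g(r)=0.
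\end{equation}
The first-order theory of the real field is decidable \cite{Tarski}, so we can determine which of the following cases holds.

\medskip
\textbf{Case 1:} $f_2$ is negative somewhere on $Z$.
Rational points are dense in each face of $\Sigma$, so there is $r\in\Z_+^k$ with $g(r)=0$ and $f_2(r)<0$. By \eqref{eq:line}, $f(tr)\to-\infty$ as $t\to\infty$. The answer is no.

\medskip
\textbf{Case 2:} $f_2\geq0$ on $Z$, and $f_2(r^*)=0$ for some $r^*\in Z$.
Let $I$ be the support of $r^*$. On the cone of non-negative vectors supported in $I$, we have $g=0$ and $f_2\geq0$. The point $r^*$ minimizes $f_2$ on this cone and lies in its relative interior. So $\partial_if_2(r^*)=0$ for $i\in I$. These are homogeneous linear equations with rational coefficients, so they have a non-negative integer solution with support $I$. Euler's identity shows that $f_2$ vanishes at that solution. We can therefore find, by enumeration, a non-zero $r\in\Z_+^k$ with $g(r)=f_2(r)=0$.

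By \eqref{eq:line}, $f$ is affine on every line with direction $r$. Every point of $\Z_+^k$ has the form $w+tr$ with $t\in\Z_+$, $w\in\Z_+^k$ and $w_i<r_i$ for some $i$. Thus $f\geq0$ on $\Z_+^k$ if and only if both of the following hold:
\[
\inn{\nabla f,r}\geq0\text{ on }\Z_+^k,\qquad
f\geq0\text{ on }\{w\in\Z_+^k\mid w_i<r_i\text{ for some }i\}.
\]
The first is an instance of lower degree. The second consists of finitely many instances in $k-1$ variables.

\medskip
\textbf{Case 3:} $f_2>0$ on $Z$, which may be empty.
The relatively open sets $\{r\in\Sigma\mid Rg(r)+f_2(r)>1/R\}$, for $R=1,2,\dots$, increase and cover $\Sigma$. By compactness one of them equals $\Sigma$, and we can find such an $R$ using \cite{Tarski}. If all $w_i\geq3R$, then
\[
f_3(w)=\tfrac13\sum_iw_i\,\partial_if_3(w)\geq Rg(w),
\qquad\text{so}\qquad
f(w)\geq |w|^2/R-L(|w|+1),
\]
where $L$ bounds the absolute values of the coefficients of $f$. The last expression is non-negative if also $|w|\geq2LR$. It remains to consider the points having a coordinate below $\max\{3R,2LR\}$. These form finitely many instances in $k-1$ variables.
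\end{proof}

We use the following theorem of Ginsburg \& Spanier \cite{GS}. A set of non-negative integer vectors defined by a Boolean combination of integer linear inequalities can be effectively written as a finite union of sets
\begin{equation}\label{eq:linear}
\{b+Bt\mid t\in\Z_+^k\},
\end{equation}
where $b$ and $B$ have non-negative integer entries.

Decompose each $W_h$ in this way. By \eqref{eq:top} with $s=3$, and since $B\geq0$, the terms of degree three of $t\mapsto P_{h,\Gamma}(b+Bt)$ have non-negative coefficients. Finitely many applications of Lemma \ref{lem:cubic} thus decide \eqref{eq:elem}. Condition \eqref{eq:sign} is checked directly. \qed

\subsection{Proof of Theorem \ref{thm:main}(iii)}\label{sec:pf3}

Let $p(u)=\sum_{|\alpha|\leq4}p_\alpha(u)_\alpha$ and $q(u)=\sum_{|\alpha|\leq3}q_\alpha(u)_\alpha$ be polynomials on $\Z_+^k$ with $p_\alpha,q_\alpha\geq0$. Take species $\mathrm U_1,\dots,\mathrm U_k,\mathrm F,\mathrm G,\mathrm H,\mathrm Y$, and identify $\alpha$ with the complex $\sum_i\alpha_i\mathrm U_i$. Consider the reactions
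\begin{equation}\label{eq:gadget}
\begin{aligned}
\alpha+\mathrm F&\xrightarrow{q_\alpha}\alpha+\mathrm F+2\mathrm Y,&\qquad
\alpha+\mathrm H&\xrightarrow{q_\alpha}\alpha+\mathrm H+2\mathrm Y,\\
\alpha&\xrightarrow{p_\alpha}\alpha+\mathrm Y+\mathrm H,&
\alpha+\mathrm G&\xrightarrow{q_\alpha}\alpha+\mathrm G+2\mathrm H,
\end{aligned}
\end{equation}
omitting those with rate constant zero. The order is at most four. There are three jump vectors,
\[
\xi_1=2e_{\mathrm Y},\qquad \xi_2=e_{\mathrm Y}+e_{\mathrm H},\qquad \xi_3=2e_{\mathrm H}.
\]
At a state $x$ with $x_{\mathrm U}=u$, their total rates are $(x_{\mathrm F}+x_{\mathrm H})q(u)$, $p(u)$ and $x_{\mathrm G}q(u)$. The counts of $\mathrm U,\mathrm F,\mathrm G$ never change, the count of $\mathrm H$ jumps at a constant rate, and no rate depends on $\mathrm Y$. So the chain does not explode. Choose $A$ with
\[
K_A=\{z\mid z_{\mathrm U}=0,\ \ z_{\mathrm G}=-z_{\mathrm F}\geq0,\ \ z_{\mathrm Y}\geq0,\ \ z_{\mathrm H}\geq0,\ \ z_{\mathrm Y}+z_{\mathrm H}\geq z_{\mathrm G}\}.
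\]
All three jumps lie in $K_A$, so \eqref{eq:sign} holds for $J_-=\emptyset$ and any $J_+$.

\begin{lemma}\label{lem:gadget}
The network \eqref{eq:gadget} has monotone dependence at the displayed rate constants if and only if $p\geq q$ on $\Z_+^k$.
\end{lemma}

\begin{proof}
For necessity, let $x$ consist of $u$ and one $\mathrm F$, and let $y$ consist of $u$, one $\mathrm G$ and one $\mathrm Y$. Then $z=y-x\in K_A$, and $\Gamma=\{w\mid w_{\mathrm Y}\geq2\}$ is a test set for $z$. We have $D_{z,\Gamma}(\Lambda(x),\Lambda(y))=p(u)-q(u)$, which must be non-negative.

For sufficiency, let $x\pa y$ and $z=y-x$. The two states share the same $u$, and we abbreviate $p=p(u)$ and $q=q(u)$. We show that $\Lambda(x)\mt_z\Lambda(y)$. It is enough to pair the total rates of the three jumps, since these can be divided proportionally among the reactions.

First pair equal jumps at the largest possible rates. The upper chain may always jump alone, so only the unpaired jumps of the lower chain matter. Put $\delta=z_{\mathrm G}-z_{\mathrm H}$. If $\delta\leq0$, there are none. Otherwise $1\leq\delta\leq\min\{z_{\mathrm G},z_{\mathrm Y}\}$. The lower chain then has the jump $\xi_1$ left over at rate $\delta q$, and the upper chain has $\xi_3$ left over at rate $z_{\mathrm G}q\geq\delta q$.

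If $z_{\mathrm Y}\geq2$, pair these two jumps at rate $\delta q$. This changes $z$ by $2(e_{\mathrm H}-e_{\mathrm Y})$, which keeps it in $K_A$.

If $z_{\mathrm Y}=1$, then $\delta=1$. Reduce the rate of the pair $(\xi_2,\xi_2)$ from $p$ to $p-q\geq0$. Use instead the pairs $(\xi_1,\xi_2)$ and $(\xi_2,\xi_3)$, each at rate $q$, where the jump of the lower chain is written first. Each changes $z$ by $e_{\mathrm H}-e_{\mathrm Y}$, which keeps it in $K_A$.

In both cases all jumps of the lower chain are now paired. So \eqref{eq:elem} holds.
\end{proof}

Fix a recursively enumerable set $E\subseteq\Z_+$ that is not recursive. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, $E$ is the set of first coordinates of the non-negative integer zeros of an integer polynomial. Following Skolem, introduce new unknowns for its monomials, one multiplication at a time. This yields integer polynomials $g_1,\dots,g_\ell$, each affine or of the form $u_a-u_bu_{b'}$, such that $E$ is the set of first coordinates of their common zeros in $\Z_+^k$. For $t\in\Z_+$, put
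\[
\Phi_t(u)=(u_1-t)^2+\sum_{r=1}^{\ell}g_r(u)^2-1.
\]
Then $\Phi_t\geq0$ on $\Z_+^k$ if and only if $t\notin E$.

Expand $\Phi_t=\sum_{|\alpha|\leq4}\phi_\alpha(u)_\alpha$, with integers $\phi_\alpha$. The quartic part of $\Phi_t$ is a sum of monomials $u_b^2u_{b'}^2$. So for $|\alpha|=4$, the coefficient $\phi_\alpha$ is non-negative and independent of $t$, and we set $p_\alpha=\phi_\alpha$. For $|\alpha|\leq3$, set $p_\alpha=\phi_\alpha^++1$ and $q_\alpha=\phi_\alpha^-+1$. Then $p-q=\Phi_t$. The reactions present in \eqref{eq:gadget} do not depend on $t$, and their rate constants are positive integers computable from $t$. By Lemma \ref{lem:gadget}, an algorithm for monotone dependence in this network would decide membership in $E$. \qed

\subsection{Proof of Theorem \ref{thm:pair}}

Undecidability in order four follows from Theorem \ref{thm:main}(iii), with $J_\pm=\emptyset$ and $\breve\kappa=\kappa$.

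For a general network, fix $\Gamma\in\TT$. Partition the ordered pairs $(x,y)\in\X^2$ according to the values $\one_\Gamma(y-x+v_j)$, $0\leq j\leq n$, and keep the parts on which $\Gamma$ is a test set for $y-x$. Each part is defined by a Boolean combination of integer linear inequalities. On each part, $D_{y-x,\Gamma}(\Lambda(x),\breve\Lambda(y))$ is a polynomial in $(x,y)$ whose degree is at most the order of the network. By \eqref{eq:linear} and Lemmas \ref{lem:hall} and \ref{lem:rates}, comparability reduces to the non-negativity of finitely many polynomials of at most that degree on sets $\Z_+^k$. In order at most two, Lemma \ref{lem:cubic} decides this. In order three it is one of the two required reductions.

For the other, write a given integer polynomial of degree at most three as $p-q$, where $p=\sum_{|\alpha|\leq3}p_\alpha(u)_\alpha$ and $q=\sum_{|\alpha|\leq3}q_\alpha(u)_\alpha$ have positive integer coefficients. Take the reactions $\alpha\to\alpha+\mathrm Y$, with $\kappa_\alpha=q_\alpha$ and $\breve\kappa_\alpha=p_\alpha$, and let $K_A=\{z\mid z_{\mathrm U}=0,\ z_{\mathrm Y}\geq0\}$. The only jump is $e_{\mathrm Y}$. The upper chain may always make it alone, and the lower chain may not when $z=0$. By Lemma \ref{lem:rates}, the pair is comparable exactly when $q\leq p$ on $\Z_+^k$. \qed

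\begin{remark}
Ari \& Hildebrand \cite{AH} show that a polynomial of degree at most three can be minimized over the integer points of a rational polytope in polynomial time when the dimension is fixed. Fix a network of order at most three, a matrix $A$, and a matrix $C$ for which the sets $\X$ are finite. Each part in the proof above then consists of the integer points of a bounded number of polytopes. So their result decides comparability in time polynomial in the binary length of $(c,\kappa,\breve\kappa)$, and in particular polylogarithmic in the number of molecules.
\end{remark}

\subsection{Proof of Theorem \ref{thm:all}}

We first check that the two forms of \eqref{eq:step} agree. Let $z\in K_A\cap\Z^d$ with $z_i\neq0$, and write $z$ as a sum of elementary vectors from one orthant. Some summand $h$ has $\sgn(h_i)=\sgn(z_i)$. If \eqref{eq:step} holds for $h$, then $z+\sgn(z_i)v_j=(z-h)+(h+\sgn(h_i)v_j)\in K_A$.

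\medskip
\textbf{(a) implies (b).} Theorem \ref{thm:main} gives \eqref{eq:sign}. The inequalities $D_{y-x,\Gamma}(\Lambda(x),\Lambda(y))\geq0$ hold for all positive $\kappa$, so by continuity they hold for $\kappa=e_j$. Let $z\in K_A\cap\Z^d$, and let $\mathrm S_i$ be a reactant of $j$.

If $z_i>0$, choose $x$ with $x_i=\alpha_{ji}-1$ and the other coordinates so large that $y=x+z\geq\alpha_j$. Then $(x)_{\alpha_j}=0<(y)_{\alpha_j}$. The test set $K_A$ gives $(y)_{\alpha_j}(\one_{K_A}(z+v_j)-1)\geq0$, so $z+v_j\in K_A$.

If $z_i<0$, choose $y$ with $y_i=\alpha_{ji}-1$ and $x=y-z\geq\alpha_j$. Suppose that $z-v_j\notin K_A$. The increasing set $\Gamma=v_j+K_A$ does not contain $z$, and hence does not contain $0$. It is a test set with $D_{z,\Gamma}=-(x)_{\alpha_j}<0$, a contradiction.

\medskip
\textbf{(b) implies (c).} Let $x\pa y$ and $z=y-x$. Pair reaction $j$ with itself at rate $\min\{\Lambda_j(x),\breve\Lambda_j(y)\}$, and let the excess occur alone. If $\breve\Lambda_j(y)>\Lambda_j(x)$, then either $j\in J_+$ or $z_i>0$ for some reactant $\mathrm S_i$ of $j$. In both cases $z+v_j\in K_A$. If $\breve\Lambda_j(y)<\Lambda_j(x)$, then either $j\in J_-$ or $z_i<0$ for some reactant, and $z-v_j\in K_A$. So \eqref{eq:match} holds and Lemma \ref{lem:rates} applies.

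\medskip
Finally, (c) implies (a) because mass-action kinetics is monotone. \qed

\subsection{Proof of Theorem \ref{thm:ode}}

We use Nagumo's theorem \cite{Nagumo} in the following form. A polyhedron $\{w\mid Bw\geq0\}$ is forward invariant for a locally Lipschitz vector field $V$ if and only if $\inn{b,V(w)}\geq0$ whenever $b$ is a row of $B$ and $w$ is a point of the polyhedron with $\inn{b,w}=0$.

Apply this to $\{(x,y)\in\R_+^{2d}\mid x\pa y\}$. Mass-action vector fields satisfy the conditions coming from $x_i\geq0$ and $y_i\geq0$. So (e) is equivalent to
\begin{equation}\label{eq:nag}
\sum_j\inn{a,v_j}\big(\breve\kappa_jy^{\alpha_j}-\kappa_jx^{\alpha_j}\big)\geq0
\end{equation}
for all $\kappa$, all admissible changes $\breve\kappa$, all rows $a$ of $A$, and all $x\pa y$ in $\R_+^d$ with $\inn{a,y-x}=0$. We claim that, for any network, this is equivalent to \eqref{eq:sign} together with
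\begin{equation}\label{eq:tan}
z_i\inn{a,v_j}\geq0\quad\text{if $a$ is a row of $A$, $z\in K_A$, $\inn{a,z}=0$, and $\mathrm S_i$ is a reactant of $j$.}
\end{equation}

Assume \eqref{eq:nag}. Taking $x=y$ with positive entries and changing one rate constant gives \eqref{eq:sign}. To get \eqref{eq:tan} when $z_i\neq0$, let $\breve\kappa=\kappa\to e_j$, and choose $x,y$ with $y-x=z$, $\min\{x_i,y_i\}=0$ and all other coordinates positive. Then $y^{\alpha_j}-x^{\alpha_j}$ has the sign of $z_i$.

Conversely, assume \eqref{eq:sign} and \eqref{eq:tan}. If $\inn{a,v_j}>0$, then $\breve\kappa_j\geq\kappa_j$, and $y_i\geq x_i$ for every reactant $\mathrm S_i$ of $j$. If $\inn{a,v_j}<0$, the opposite inequalities hold. So every term of \eqref{eq:nag} is non-negative, which proves the claim.

\medskip
\textbf{(b) implies (e), for any network.} For integer $z$, applying $a$ to \eqref{eq:step} gives \eqref{eq:tan}. The inequality is linear in $z$, and the cone $\{z\in K_A\mid\inn{a,z}=0\}$ is generated by integer vectors. So \eqref{eq:tan} holds in general.

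\medskip
\textbf{(e) implies (d).} Let $\mathrm S_i$ be a reactant of $j$. By \eqref{eq:tan} and Nagumo's theorem, $K_A$ is invariant for the linear equation $\dot z=z_iv_j$. Its solution from $z$ is $z+\varphi(t)z_iv_j$, where $\varphi(t)=\int_0^te^{sv_{ji}}\,ds$. Since $v_{ji}\geq-1$, the range of $\varphi$ contains $[0,1)$. As $K_A$ is closed, $z+z_iv_j\in K_A$.

\medskip
\textbf{(d) implies (b).} For integer $z\in K_A$, the point $z+\sgn(z_i)v_j$ lies on the segment from $z$ to $z+z_iv_j$, and $K_A$ is convex.

\medskip
Example \ref{ex:pair} shows that (e) need not imply (a) when some $v_j$ has an entry $-2$. \qed

\section{Conclusion}

For mass-action networks and rational cone preorders, the sufficient conditions of \cite{Campos} can be replaced by exact ones. At given rate constants, monotone dependence can be decided up to order three and no further. At all rate constants, it is characterized by a finite stoichiometric condition in every order. When no reaction lowers a count by more than one, that condition agrees with the deterministic one.

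One case is left open: deciding comparability of two unrelated vectors of rate constants, for a network of order three on an infinite state space. By Theorem \ref{thm:pair}, it is exactly as hard as deciding one cubic inequality over the non-negative integers. To our knowledge, the decidability of that problem is unknown.

\begin{thebibliography}{99}

\bibitem{ADS} D. Angeli, P. De Leenheer and E. D. Sontag. Graph-theoretic characterizations of monotonicity of chemical networks in reaction coordinates. \emph{J. Math. Biol.} 61 (2010), 581--616.

\bibitem{AH} C. Ari and R. Hildebrand. Hidden convexity via symmetric displacement covers: mixed-integer quadratic programming and integer cubic programming in fixed dimension. arXiv:2609.18266 (2026).

\bibitem{Banaji} M. Banaji. Monotonicity in chemical reaction systems. \emph{Dyn. Syst.} 24 (2009), 1--30.

\bibitem{Campos} F. A. Campos, S. Bruno, Y. Fu, D. Del Vecchio and R. J. Williams. Comparison theorems for stochastic chemical reaction networks. \emph{Bull. Math. Biol.} 85 (2023), 39. arXiv:2302.03091.

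\bibitem{CCS} D. Cappelletti, G. Cuniberti and P. Siri. Computable sufficient conditions for comparing stochastic reaction networks with mass-action or monotone kinetics. arXiv:2604.00756 (2026).

\bibitem{DDM} A. Del Pia, S. S. Dey and M. Molinaro. Mixed-integer quadratic programming is in NP. \emph{Math. Program.} 162 (2017), 225--240.

\bibitem{Duvall} A. Duvall. Computationally checking if a reaction network is monotone or non-expansive. arXiv:2409.12487 (2024).

\bibitem{Gale} D. Gale. A theorem on flows in networks. \emph{Pacific J. Math.} 7 (1957), 1073--1082.

\bibitem{GS} S. Ginsburg and E. H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.} 16 (1966), 285--296.

\bibitem{GLS} R. Gouet, F. J. L\'opez and G. Sanz. Stochastic ordering, attractiveness and couplings in non-conservative particle systems. arXiv:2504.03326 (2025).

\bibitem{Graver} J. E. Graver. On the foundations of linear and integer linear programming I. \emph{Math. Program.} 9 (1975), 207--226.

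\bibitem{Jacod} J. Jacod. Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975), 235--253.

\bibitem{Leskela} L. Leskel\"a. Stochastic relations of random variables and processes. \emph{J. Theoret. Probab.} 23 (2010), 523--546.

\bibitem{LMS} F. J. L\'opez, S. Mart\'inez and G. Sanz. Stochastic domination and Markovian couplings. \emph{Adv. Appl. Probab.} 32 (2000), 1064--1076.

\bibitem{LS} F. J. L\'opez and G. Sanz. Markovian couplings staying in arbitrary subsets of the state space. \emph{J. Appl. Probab.} 39 (2002), 197--212.

\bibitem{Massey} W. A. Massey. Stochastic orderings for Markov processes on partially ordered spaces. \emph{Math. Oper. Res.} 12 (1987), 350--367.

\bibitem{Mat} Yu. V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{Nagumo} M. Nagumo. \"Uber die Lage der Integralkurven gew\"ohnlicher Differentialgleichungen. \emph{Proc. Phys.-Math. Soc. Japan} 24 (1942), 551--559.

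\bibitem{Schrijver} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Tarski} A. Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\end{thebibliography}

\end{document}
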